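# Conifold Free Energies from Large N Chern–Simons Theory on Spherical Space Forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gopakumar and Vafa proposed that $SU(\infty)$ Chern–Simons theory on a shrinking 3-cycle $S^3/\Gamma$ yields one $c=1$ free energy for each irreducible representation of $\Gamma$. They verified this for $S^3$ and the lens spaces $L(p,1)$. We prove it for every spherical space form, including the $D$ and $E$ quotients, at levels $k$ divisible by $|\Gamma|$. In fact, the modulus of the exact $SU(N)_k$ partition function equals a product of $S^3$ partition functions up to a relative error $O(k/N)$, uniformly in $k$. The result therefore extends to the 't Hooft limit at small fixed $k/N$. The proof rests on an exact expression for the partition function as a finite sum of multi-matrix integrals, one for each flat $U(k)$ connection, including the non-abelian ones.

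## 1. Introduction

If a large $N$ gauge theory describes a closed string background, it should know the light spectrum of that background. A sharp test was formulated in [1]. When a 3-cycle $S^3/\Gamma$ shrinks in a Calabi–Yau threefold, the light wrapped branes are labelled by the irreducible representations of $\Gamma$ [2]. Chern–Simons theory on the cycle should then split, at large $N$, into one conifold contribution for each representation.

For non-abelian $\Gamma$ this is far from evident. The surgery formula is an oscillating sum of growing dimension, in which the representations of $\Gamma$ do not visibly appear. The familiar matrix models do not settle the matter either, since they describe abelian flat connections. We will find that the dominant flat connection is the regular representation, in the level-rank dual theory.

The paper is arranged as follows. In Sec. 2 we recall the prediction and earlier work, and state the result. In Sec. 3 we turn the surgery formula into an exact sum over flat connections. In Sec. 4 we estimate this sum uniformly in $N$ and $k$. Sec. 5 offers a physical explanation and discusses the limits of the result. A random matrix estimate is proved in the Appendix.

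## 2. Shrinking 3-Cycles

### 2.1 The prediction

Let $\Gamma$ be a finite group of order $d$ acting freely and isometrically on $S^3$, and let $Y=S^3/\Gamma$. Denote its irreducible representations by $R_1,\dots,R_r$ and their dimensions by $d_i$. For $\Gamma\subset SU(2)$ the $d_i$ are the affine Dynkin labels. The free energy predicted in [1], for lens spaces and for the $ADE$ quotients, is

$$F_\Gamma(\mu)=\sum_{i=1}^r\mathcal F(d_i\mu/d).\tag{2.1}$$

Here $\mathcal F$ is the $c=1$ free energy at the self-dual radius. With $k=i\mu$, and up to a quadratic polynomial, it is $\log G(1+k)$, where $G$ is the Barnes function.

### 2.2 What has been checked?

The case of $S^3$ goes back to [3] and grew into the duality of [4]. The computation in [1] covers $L(p,1)$ with $p$ dividing both $N$ and $k$, up to a prefactor. The $D$ and $E$ cases were left open there. Lens spaces have since been studied extensively through matrix models [5].

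For Seifert manifolds, surgery formulas are known in all ranks [6]. Lawrence and Rozansky [7] used a contour shift to write the $SU(2)$ invariant as an integral plus residues, and the large level behaviour for $SU(2)$ is well understood [8]. Mariño [9] obtained the higher rank integrals for abelian flat connections, leaving the residues aside. The large $N$ analysis of spherical manifolds by Borot, Eynard and Brini [10] concerns the trivial connection at real coupling.

We know of no earlier proof of (2.1) for non-abelian $\Gamma$. Nor do we know of an earlier determination of the 't Hooft limit of the full invariant, at roots of unity, for such $\Gamma$.

### 2.3 The result

Let $Z(Y;N,k)$ be the $SU(N)$ level $k$ invariant [11], normalized by $Z(S^2\times S^1)=1$. Put

$$M=N+k,\qquad t=k/M,\qquad \bar n_i=d_ik/d,\qquad M_i=d_iM/d .$$

For the sphere,

$$Z(S^3;N,k)=\sqrt{M/N}\;Z_0(k,M),\qquad Z_0(k,M)=M^{-k/2}\prod_{j=1}^{k-1}\Big(2\sin\frac{\pi j}{M}\Big)^{k-j}.\tag{2.2}$$

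We use (2.2) as the definition when $N>0$ is not an integer. Throughout, $C$ and the constants in $O(\cdot)$ depend only on $\Gamma$.

**Theorem.** *For each $\Gamma$ there is $t_0>0$ such that the following holds for all positive integers $N,k$ with $t\le t_0$.*

*(a) If $d$ divides $k$, then*

$$|Z(Y;N,k)|=\big(1+O(t)\big)\prod_{i=1}^r Z\Big(S^3;\frac{d_iN}{d},\frac{d_ik}{d}\Big).\tag{2.3}$$

*(b) For every $k$,*

$$|Z(Y;N,k)|\le C\,k^{-(r-1/d)/12}\;Z(S^3;N,k)^{1/d}.\tag{2.4}$$

*If $d$ divides $k$, the reverse inequality holds with $1/C$ in place of $C$.*

No congruence condition is placed on $N$. Fixing $k\in d\mathbb Z$ in (2.3) gives

$$\lim_{N\to\infty}N^{k^2/2d}\,|Z(Y;N,k)|=\prod_{i=1}^r\Big(\frac{2\pi d}{d_i}\Big)^{\bar n_i^2/2}(2\pi)^{-\bar n_i/2}\;G(1+\bar n_i).\tag{2.5}$$

This is (2.1), with the normalization determined as well. Part (b) shows that in the 't Hooft limit at fixed $t\le t_0$, along $k\in d\mathbb Z$, the planar free energy is $1/d$ times that of $S^3$.

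## 3. Chern–Simons Theory on $S^3/\Gamma$

In this section $N,k\geq1$ are arbitrary, and $\doteq$ denotes equality of absolute values. The reader who wants only the outcome will find it in (3.17) and (3.18).

### 3.1 The orbifold base

Up to isometry we may assume $\Gamma\subset U(2)$ [12]. Let $f$ be the number of scalar matrices in $\Gamma$. The Hopf fibration makes $Y$ a Seifert fibration over the orbifold $\mathbb X=\mathbb P^1/(\Gamma/\mathbb Z_f)$. This is a weighted projective line with weights $p_1,p_2,p_3$, where $\sum 1/p_j>1$ and weights equal to 1 are allowed. Put $P=p_1p_2p_3$. We use three standard facts about $\mathbb X$ [13].

(i) The group $\mathrm{Pic}$ of line bundles has generators $\xi_j$ and relations $p_1\xi_1=p_2\xi_2=p_3\xi_3=c$. Each element is uniquely $\ell=mc+\sum l_j\xi_j$ with $0\le l_j<p_j$. Its degree is $m+\sum l_j/p_j$, and its direct image on the underlying $\mathbb P^1$ is $\mathcal O(m)$. Line bundles generate $K_0(\mathbb X)$. The class of $\bigoplus_a\ell_a$ amounts to the number $\sum_a m_a$ together with the three multisets $\{l_{j,a}\}_a$. The Euler form is

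$$\langle\ell,\ell'\rangle=1+m'-m-\#\{j:l_j'<l_j\}.\tag{3.1}$$

(ii) The form $(\alpha,\beta)=\langle\alpha,\beta\rangle+\langle\beta,\alpha\rangle$ is positive semidefinite. Its radical is generated by $\delta=[\mathcal O(c)]-[\mathcal O]$. The quotient is the root lattice of the star-shaped Dynkin diagram of type $(p_1,p_2,p_3)$, and the rank of a class is its coefficient at the central node. Indecomposable bundles are stable and rigid. Their classes form the set

$$\Delta=\{\alpha:\ \mathrm{rk}\,\alpha>0,\ (\alpha,\alpha)=2\}.$$

(iii) As equivariant bundles on $\mathbb P^1$, the indecomposables are the $R_i\otimes\mathcal O(m)$. Here $m$ runs over the residue class mod $f$ for which the scalars act trivially. The slope is $mf/d$.

Up to orientation, $Y$ is the circle bundle of the equivariant bundle $L=\mathcal O(f)$, of degree $\gamma=f^2/d$. Write $L=A_{00}c-\sum q_j\xi_j$ with $0<q_j\le p_j$.

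Then $Y$ bounds the plumbing on a star-shaped tree $\mathcal T$. The centre $v=0$ has framing $A_{00}$, and the three legs carry the continued fractions of $p_j/q_j$. Let $A$ be the matrix with these framings on the diagonal and $-1$ for each edge. We have

$$\mathrm{Pic}=\mathbb Z^{\mathcal T}/\langle\text{columns of }A\text{ with }v\ne0\rangle .$$

The centre represents $c$, the leaves represent the $\xi_j$, and the central column represents $L$.

### 3.2 Surgery and level-rank duality

The surgery formula reads [11, 6]

$$Z\doteq\sum_{\{\lambda_v\}}\ \prod_v T_{\lambda_v}^{A_{vv}}S_{0\lambda_v}^{\,2-\mathrm{val}(v)}\prod_{\text{edges }vv'}S_{\lambda_v\lambda_{v'}},\tag{3.2}$$

where each $\lambda_v$ is a Young diagram with at most $N-1$ rows and $k$ columns. For $z\in\mathbb C^k$ write $z_+=\sum z_a$, and define

$$B(z,z')=M\,z\cdot z'-z_+z_+',\qquad D(z)=\prod_{a<b}2\sin\pi(z_a-z_b).$$

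The form $B$ is positive definite, with determinant $|B|=NM^{k-1}$. To a diagram $\lambda$ attach the point $z=B^{-1}(\lambda^T+\rho)$, where $\rho_a=\frac{k+1}2-a$.

Level-rank duality [14] states that

$$S^{SU(N)_k}_{\lambda\lambda'}=\sqrt{k/N}\;e^{2\pi i|\lambda||\lambda'|/Nk}\;\overline{S^{SU(k)_N}_{\lambda^T\lambda'^T}} .$$

Combine this with the Kac–Peterson formula and with $h_\lambda=(N|\lambda|+2\sum\text{contents}-|\lambda|^2/N)/2M$. Up to constant phases one finds

$$\overline{S_{\lambda\lambda'}}=|B|^{-1/2}\sum_{w\in S_k}\mathrm{sgn}(w)e^{-2\pi iB(wz,z')},\qquad \overline{T_\lambda}=e^{i\pi B(z,z)+i\pi B(\mathbf 1,z)},\tag{3.3}$$

where $\mathbf 1=(1,\dots,1)$. In particular $S_{0\lambda}$ is proportional to $|B|^{-1/2}D(z)$.

Let $\mathcal L=B^{-1}(\rho+\mathbb Z^k)$. The diagrams represent exactly the $S_k$-orbits in $\mathcal L/\mathbb Z^k$ on which $D\neq0$. Indeed, distinct diagrams give distinct orbits because the rows of $S$ are not proportional. The number of orbits is $N(M-1)!/(N!\,k!)=\binom{M-1}{k}$, which is also the number of diagrams.

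For $z_v\in\mathbb R^k$ and $n_v\in\mathbb Z^k$, define

$$\Psi(\mathbf z,\mathbf n)=\frac{\prod_{\text{leaves}}D(z_v)}{D(z_0)}\exp\Big[i\pi\sum_{v,v'}A_{vv'}B(z_v,z_{v'})+i\pi\sum_vA_{vv}B(\mathbf 1,z_v)-2\pi i\sum_v n_v\cdot(Bz_v-\rho)\Big].$$

Fix $v$ and $a$, and let $e_a$ be a unit vector. Then $\Psi$ is invariant under

$$z_v\to z_v+e_a,\qquad n_{v'}\to n_{v'}+A_{v'v}e_a\quad\text{for all }v'.\tag{3.4}$$

To see this, note that modulo $2\pi i$ the exponent changes by $i\pi$ times

$$A_{vv}(M-1+N)+(k-1)\big(A_{vv}-\mathrm{val}(v)\big)\equiv(k-1)\,\mathrm{val}(v)\pmod 2 .$$

The factors $D$ produce the same sign.

Unfolding the Weyl sums along the legs turns (3.2) into

$$Z\doteq\frac{|B|^{-(|\mathcal T|+1)/2}}{k!}\sum_{z_v\in\mathcal L/\mathbb Z^k,\ D(z_0)\ne0}\Psi(\mathbf z,0).$$

In each leg variable, insert a smooth compactly supported function whose integer translates sum to one. Then apply Poisson summation, $\sum_{z\in\mathcal L}\delta_z=|B|\sum_ne^{-2\pi in\cdot(Bz-\rho)}$. By (3.4) the translates reassemble into Fresnel integrals, and

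$$Z\doteq\frac1{k!\,|B|}\sum_{\substack{z\in\mathcal L/\mathbb Z^k\\ D(z)\neq0}}\ \sum_{\ell\in(\mathrm{Pic}/\mathbb Zc)^k}\phi(\ell;z),\qquad \phi(\ell;z_0)=|B|^{(|\mathcal T|-1)/2}\int\Psi\prod_{v\ne0}dz_v .\tag{3.5}$$

Here $\ell_a\in\mathrm{Pic}$ is the class of $(n_{v,a})_v$. By (3.4), $\phi$ depends on $\mathbf n$ only through these classes. Moreover:

* **(P1)** $\phi$ is invariant under $(\ell_a,z_a)\to(\ell_a+L,z_a+1)$.
* **(P2)** The shift $\ell_a\to\ell_a+c$ multiplies $\phi$ by $(-1)^{k-1}e^{-2\pi i(Mz_a-z_+)}$.

To evaluate $\phi$, take $n_0=(m_a)_a$, take $n_v=l_j=(l_{j,a})_a$ at the $j$-th leaf, and set the other $n_v$ to zero. Expand each $D(z_v)$ by the Weyl denominator formula. The matrix of the $j$-th leg has determinant $p_j$. The corner entries of its inverse are $q_j/p_j$, $1/p_j$ and $q_j'/p_j$, where $q_jq_j'\equiv1$ mod $p_j$. Completing the square gives

$$\phi(\ell;z)=\omega\,P^{-k/2}\,e^{i\pi\gamma B(z,z)-2\pi iB(z,\,\deg\ell+s\mathbf 1)}\ \frac{\prod_{j=1}^3D\big((z+q_j'l_j)/p_j\big)}{D(z)} .\tag{3.6}$$

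The real number $s$ depends only on $A$. The phase $\omega$ depends on $\ell$ only through $\sum_am_a$, $\sum_al_{j,a}$ and $\sum_al_{j,a}^2$. It is therefore a function of the total class $\alpha=\sum[\ell_a]$.

### 3.3 Decoupling the $U(1)$

The lattice $\mathcal L$ is not a product of one-dimensional lattices. We repair this with an auxiliary variable.

Let $\vartheta(\ell_0;x)$ be the function $\phi$ in the case $N=k=1$, where $B=1$. In that case $\Psi=1$ at integer points, so $\sum_{\ell_0\in\mathrm{Pic}/\mathbb Zc}\vartheta(\ell_0;x)=1$ for $x\in\mathbb Z$. With (P2) and (P1) this gives

$$\sum_{\ell_0\in\mathrm{Pic}}\vartheta(\ell_0;x)=\sum_{j\in\mathbb Z}\delta(x-j),\qquad \sum_{\ell_0\in\mathrm{Pic}/\mathbb ZL}\int\vartheta(\ell_0;x)\,dx=1 .\tag{3.7}$$

For $\ell_0\in\mathrm{Pic}$ and real $\eta$, put

$$\tilde\phi(\ell;z)=\phi(\ell;z)\,\vartheta\big(\ell_0-\textstyle\sum_a\ell_a;\ \eta-z_+\big).$$

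This function still satisfies (P1). The multiplier in (P2) becomes $u(z_a)$, where

$$u(z)=(-1)^{k-1}e^{-2\pi i(Mz-\eta)} .$$

Define

$$\mathcal S(\ell_0,\eta)=\frac1{k!\,M^k}\sum_{\substack{z_a\in\mathbb R/\mathbb Z\text{ distinct}\\u(z_a)=1}}\ \sum_{\ell\in(\mathrm{Pic}/\mathbb Zc)^k}\tilde\phi(\ell;z).$$

Integrate $\sum_{\ell_0}\mathcal S$ against a smooth compactly supported function of $\eta$ whose integer translates sum to one. The first identity in (3.7) imposes $\eta-z_+\in\mathbb Z$, which says that $z\in\mathcal L$. The Jacobian is $M/N$, and $M^{-k}M/N=1/|B|$, so we recover (3.5). Since $\mathcal S(\ell_0+L,\eta+1)=\mathcal S(\ell_0,\eta)$, we conclude that

$$Z\doteq\sum_{\ell_0\in\mathrm{Pic}/\mathbb ZL}\int_{\mathbb R}\mathcal S(\ell_0,\eta)\,d\eta\tag{3.8}$$

as an oscillatory integral.

### 3.4 Bound states

We will shift contours as in [7]. Think of $(\ell_a,z_a)$ as a particle. The poles of (3.6) bind particles together, and we must keep track of all the resulting bound states.

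The pair interaction in (3.6) is

$$K_{\ell\ell'}(z)=\pm\frac1{2\sin\pi z}\prod_{j=1}^32\sin\frac{\pi\big(z+q_j'(l_j-l_j')\big)}{p_j}.\tag{3.9}$$

Choose the sign so that $K_{\ell\ell'}(z)$ has the sign $(-1)^{\langle\ell,\ell'\rangle}$ for small $z>0$. By (3.1), the required sign has the form $(-1)^{1+m+m'}\prod_j\sigma_j(l_j,l_j')$ with each $\sigma_j$ symmetric. The product of these signs over all pairs depends only on the total class, so we absorb it into $\omega$.

For the same reason, $K$ extends bimultiplicatively to $K_0(\mathbb X)$, with $K_{\alpha\beta}(z)=K_{\beta\alpha}(-z)$. Its zeros and poles lie at integers, and (3.1) gives

$$\mathrm{ord}_{z=n}K_{\alpha\beta}=(\alpha,\beta\otimes L^n).\tag{3.10}$$

Near zero,

$$K_{\alpha\beta}(z)\sim(-1)^{\langle\alpha,\beta\rangle}\kappa(\alpha,\beta)\,z^{(\alpha,\beta)},$$

where $\kappa$ is positive, symmetric and bimultiplicative. Put $\kappa(\alpha)=\kappa(\alpha,\alpha)^{1/2}$. Then $\kappa(\alpha+\beta)=\kappa(\alpha)\kappa(\beta)\kappa(\alpha,\beta)$, and $\kappa(\ell)=2\pi P^{-1/2}$ for a line bundle.

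Take classes $\alpha_a\in\Delta$ of ranks $r_a$, whose sum $\alpha$ has rank $k$. Now let $z_+=\sum r_az_a$, and write $\deg_s=\deg+s\,\mathrm{rk}$. Define

$$\begin{aligned}\Phi(\alpha_1,z_1;\dots;\alpha_n,z_n)={}&i^k\omega(\alpha)\prod_a\frac{\kappa(\alpha_a)}{2\pi i}\ \prod_{a<b}K_{\alpha_a\alpha_b}(z_a-z_b)\\&\times\exp\Big[i\pi M\sum_a\big(\gamma r_az_a^2-2z_a\deg_s\alpha_a\big)-i\pi\big(\gamma z_+^2-2z_+\deg_s\alpha\big)\Big].\end{aligned}\tag{3.11}$$

Put $\tilde\Phi=\Phi\cdot\vartheta(\ell_0-\det\alpha;\eta-z_+)$. Both functions are symmetric in the particles. For line bundles they reduce to $\phi$ and $\tilde\phi$.

Let $\mathfrak n$ have basis $E_\alpha$, $\alpha\in\Delta$, with

$$[E_\alpha,E_\beta]=(-1)^{\langle\beta,\alpha\rangle}E_{\alpha+\beta}\quad\text{if }(\alpha,\beta)=-1,$$

and all other brackets zero. By (ii), this is the loop algebra of the nilradical attached to the central node, in the Frenkel–Kac basis [15]. It is nilpotent and generated by its rank one elements. The loop variable acts by $uE_\alpha=(-1)^{\mathrm{rk}\,\alpha-1}E_{\alpha+\delta}$. The map $\tau E_\alpha=E_{\alpha\otimes L}$ is an automorphism commuting with $u$.

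Extend $\tilde\Phi$ multilinearly to $\mathfrak n$. Since $(\alpha,\beta)\ge-1$ on $\Delta$, the poles at coincident points are simple, and (3.11) gives

$$\tilde\Phi([E,E'],z;\dots)=-2\pi i\,\mathop{\rm Res}_{z'=z}\tilde\Phi(E,z';E',z;\dots).\tag{3.12}$$

Every $\tilde\Phi$ is thus an iterated residue of the line bundle ones. Hence (P1) and (P2) extend to all of $\mathfrak n$:

$$\tilde\Phi(\tau E,z+1;\dots)=\tilde\Phi(E,z;\dots),\qquad\tilde\Phi(uE,z;\dots)=u(z)\,\tilde\Phi(E,z;\dots).\tag{3.13}$$

Let $\mathcal C(\theta)=\theta+e^{i\pi/4}\mathbb R$. For $\theta_1<\dots<\theta_n<\theta_1+1$, define

$$\langle\!\langle E_1\cdots E_n\rangle\!\rangle=\int_{\mathcal C(\theta_1)}\!\!\cdots\int_{\mathcal C(\theta_n)}\tilde\Phi(E_1,z_1;\dots;E_n,z_n)\,dz_1\cdots dz_n ,$$

and set it to zero unless the total rank is $k$. The Gaussian ensures convergence, and the value does not depend on the $\theta_a$.

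By (3.12), exchanging adjacent contours produces the commutator. So we have defined a functional on the enveloping algebra $U(\mathfrak n)$. Moving the leftmost contour by one unit and using (3.13) gives

$$\langle\!\langle\tau^{-1}(g)\,g'\rangle\!\rangle=\langle\!\langle g'g\rangle\!\rangle,\qquad g,g'\in U(\mathfrak n).\tag{3.14}$$

Fix an interval $I$ between two consecutive solutions of $u(z)=1$. If all the $\theta_a$ are kept in $I$, the functional extends to the enveloping algebra of $\mathfrak n'=\mathfrak n[(1-u)^{-1}]$. Consider the element

$$J=\frac1{1-u}\sum_{\ell:\ m=0}E_\ell\ \in\mathfrak n' .$$

We claim that

$$\mathcal S(\ell_0,\eta)=\langle\!\langle e^{\tau^{-1}J}e^{-J}\rangle\!\rangle.\tag{3.15}$$

To prove this, sum (3.6) over the rearrangements of one vector $l_j$. The $j$-th factor, together with $e^{-2\pi iMz\cdot l_j/p_j}$, becomes antisymmetric in $z$. There are three such factors and only one $D$ in the denominator. Hence $\sum_{\ell:\,m=0}\tilde\phi(\ell;z)$ is regular, and vanishes, at $z_a=z_b$.

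Now choose $\theta'<\theta$ in $I$. Integrate each variable of $\tilde\Phi(J,z_1;\dots;J,z_k)/k!$ counterclockwise around the strip between $\mathcal C(\theta)$ and $\mathcal C(\theta'+1)$. The strip contains $M$ poles of $1/(1-u)$, each with weight $1/M$, so the result is $\mathcal S$. On the other hand, (3.13) moves the right boundary to $\mathcal C(\theta')$ and replaces $J$ there by $\tau^{-1}J$. The left boundary contributes $-J$. This proves (3.15).

### 3.5 Which bound states occur?

Each indecomposable bundle occurs with coefficient exactly one. To state this, let $\mathcal B$ be the class of bundles whose direct image on the underlying $\mathbb P^1$ has no summand of negative degree. Expanding $J$ in powers of $u$, we claim that

$$e^J=\prod_{\alpha\in\Delta\cap\mathcal B}^{\longrightarrow}e^{E_\alpha},\tag{3.16}$$

with slopes increasing from left to right.

If some $p_j=1$, then $\Delta$ consists of line bundles and $\mathfrak n$ is abelian, so there is nothing to prove. Otherwise we use a Harder–Narasimhan argument in a Hall algebra, in the spirit of [16].

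Consider the bundles all of whose summands have slope $\geq0$. These include $\mathcal B$. Tilting identifies this exact category with the preprojective representations of an affine quiver [13]. Multiply functions on it by

$$(F*F')(\mathcal V)=\int_{\mathcal V'\subset\mathcal V}F(\mathcal V/\mathcal V')\,F'(\mathcal V'),$$

where the integral is with respect to the Euler characteristic.

We use the following theorem of Frenkel, Malkin and Vybornov [17]. For real roots $\alpha,\beta,\alpha+\beta$ of an affine quiver whose indecomposables have only scalar endomorphisms, the characteristic functions satisfy $[1_\alpha,1_\beta]=(-1)^{\langle\beta,\alpha\rangle}1_{\alpha+\beta}$. (Their product is the opposite of ours.) The bracket vanishes if $\alpha+\beta$ is not a root. Hence $E_\alpha\mapsto1_\alpha$ is a Lie homomorphism.

By stability and Serre duality, a monomial $\prod 1_\alpha^{*n_\alpha}/n_\alpha!$ ordered by increasing slope is the characteristic function of the corresponding direct sum. Two things follow. The map on enveloping algebras is injective, by the Poincaré–Birkhoff–Witt theorem. And the right side of (3.16) maps to the characteristic function of $\mathcal B$.

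It remains to compute the left side on a bundle $\mathcal V$ of rank $n$. The number $J^{*n}(\mathcal V)$ is the Euler characteristic of the space of full flags in $\mathcal V$ whose subquotients have $m\ge0$. Subbundles are determined by their generic fibres, and the direct image functor is exact. So this is also the space of full flags in the direct image $\bigoplus\mathcal O(m_a)$ whose subquotients have degree $\geq0$.

The torus scaling the summands fixes only the $n!$ coordinate flags. These belong to the space precisely when all $m_a\ge0$. Thus $J^{*n}(\mathcal V)/n!$ is 1 if $\mathcal V\in\mathcal B$ and 0 otherwise, which proves (3.16).

### 3.6 The partition function on $S^3/\Gamma$

Membership in $\mathcal B$ means $H^1(\mathcal V(-c))=0$. By Serre duality, $\mathcal B$ contains every indecomposable of slope greater than some $\mu_1$. So (3.16) reads $e^J=g_0g$, where $g$ is the product over all slopes $>\mu_1$ and $g_0$ is a finite product.

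The map $\tau$ raises slopes by $\gamma$. Therefore

$$e^{\tau^{-1}J}e^{-J}=\tau^{-1}(g_0)\,\Pi\,g_0^{-1},\qquad \Pi=\prod^{\longrightarrow}_{\mu_1-\gamma<\text{slope}\,\alpha\le\mu_1}e^{E_\alpha}.$$

We have derived this in the unipotent group of $\mathfrak n((u))$. Both sides lie in the subgroup $\exp\mathfrak n'$, so the identity holds there. Equations (3.14) and (3.15) now give $\mathcal S=\langle\!\langle\Pi\rangle\!\rangle$.

Next we remove the auxiliary variable. The common shift $z_a\to z_a+\eta/M$ shows that each term of $\langle\!\langle\Pi\rangle\!\rangle$ depends on $\eta$ as $\exp(i\pi\gamma N\eta^2/M+\text{linear})$. We may therefore rotate $\eta$ in (3.8) to $e^{i\pi/4}\mathbb R$. The joint integral then converges absolutely. Doing the $\eta$ integral first and using (3.7) replaces $\tilde\Phi$ by $\Phi$.

By (iii), $\Pi$ contains exactly one bundle $\alpha_i=R_i\otimes\mathcal O(m_i)$ for each $i$. Its Gaussian is centred at $z_i^*=m_i/f+s/\gamma$. These points are ordered by slope and lie in a window of length less than one, so we may take the contours through them. Bundles of equal slope have $(\alpha_i,\alpha_j)=2\delta_{ij}$, so their contours may coincide.

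Put $z=z_i^*+x/f$, and define $H_{ij}$, $h_{ij}>0$ and $V_{ij}$ by

$$H_{ij}(x)=K_{\alpha_i\alpha_j}\Big(\frac{x+m_i-m_j}f\Big)=\pm h_{ij}\,(2\pi x)^{2\delta_{ij}}\,e^{V_{ij}(x)},\qquad V_{ij}(0)=0 .$$

Then $h_{ij}=h_{ji}$, $V_{ij}(x)=V_{ji}(-x)$ and $\kappa(\alpha_i)=2\pi f\,h_{ii}^{1/2}$.

Finally, the interaction is translation invariant. The term $z_+^2$ in (3.11) therefore only changes the centre of mass Gaussian, replacing $M$ by $N$. Dropping this term is compensated by a factor $\sqrt{M/N}$. We arrive at the exact formula

$$Z(Y;N,k)\doteq\sqrt{\frac MN}\sum_{\substack{n_i\geq0\\ \sum d_in_i=k}}\omega_n\prod_{i,j}h_{ij}^{n_in_j/2}\ I_n ,\qquad|\omega_n|=1,\tag{3.17}$$

$$I_n=\frac1{\prod n_i!}\int\prod_{i,a}dx_{ia}\,e^{i\pi M_ix_{ia}^2}\ \prod_i\prod_{a<b}\big(2\pi(x_{ia}-x_{ib})\big)^2\ \exp\Big[\frac12\sum_{i,a,j,b}V_{ij}(x_{ia}-x_{jb})\Big].\tag{3.18}$$

There are $n_i$ variables of type $i$, each integrated along $e^{i\pi/4}\mathbb R$. The terms of (3.17) are indexed by the flat $U(k)$ connections $\bigoplus R_i^{\oplus n_i}$.

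## 4. The Large $N$ Limit

### 4.1 A sum rule

Let $e_\Gamma$ denote the $\Gamma$-invariant part of the holomorphic Euler characteristic on $\mathbb P^1$. By (3.10), the order of $H_{ij}$ at $x=n\in\mathbb Z$ is

$$e_\Gamma\big(R_i^*\otimes R_j\otimes\mathcal O(n)\big)+e_\Gamma\big(R_j^*\otimes R_i\otimes\mathcal O(-n)\big).$$

When $n+m_i-m_j\notin f\mathbb Z$, both the order and this expression vanish.

Multiply by $d_j$ and sum over $j$. This replaces $R_j$ by the regular representation and gives $d_i(n+1)+d_i(1-n)=2d_i$. Hence $\prod_jH_{ij}^{d_j}/(2\sin\pi x)^{2d_i}$ is entire, periodic and free of zeros.

By (3.9), its modulus is $e^{b|\mathrm{Im}\,x|}(1+o(1))$ at both ends of the imaginary direction, for a single constant $b$. A zero-free function with this growth is a constant times an exponential. This forces $b=0$, and the constant has modulus one. As the function is real on the real axis,

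$$\prod_jH_{ij}(x)^{d_j}=\pm(2\sin\pi x)^{2d_i}.$$

Equivalently,

$$\prod_jh_{ij}^{d_j}=1,\qquad\sum_jd_jV_{ij}=d_iV,\qquad V(x)=2\log\frac{\sin\pi x}{\pi x}.\tag{4.1}$$

As an example, take the quaternion group. Let $i\ne j$ be among its four characters, and let $*$ denote its two-dimensional representation. Up to signs,

$$H_{ii}=\frac{2\sin^2(\pi x/4)}{\cos(\pi x/4)},\qquad H_{ij}=2\cos\frac{\pi x}4,\qquad H_{i*}=2\cos\frac{\pi x}2,\qquad H_{**}=4\sin^2\frac{\pi x}2 .$$

Here the sum rule reduces to the double angle formula.

For trivial $\Gamma$ the only potential is $V$. The Weyl denominator formula then evaluates (3.18) as

$$|I_n|=Z_0(n,M)\qquad\text{for every real }M>n.\tag{4.2}$$

### 4.2 A change of variables

Write $n_i=\bar n_i+\beta_i$. Since $\sum d_in_i=k$ and $\sum d_i^2=d$, we have

$$\sum\bar n_i\beta_i=0,\qquad\sum n_i^2=\frac{k^2}d+|\beta|^2,\qquad n_i\le d\,\bar n_i .\tag{4.3}$$

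Put $x=\epsilon y$ with $\epsilon=e^{i\pi/4}\sqrt{t/2\pi}$. The Gaussian in (3.18) becomes $e^{-\bar n_iy^2/2}$. Without the potentials $V_{ij}$, the modulus of $I_n$ would be $\prod_i\mathcal G_i(n_i)$, where

$$\mathcal G_i(n)=M_i^{-n^2/2}(2\pi)^{n(n-1)/2}\,G(1+n).$$

Let $\mathbb E$ denote expectation in the corresponding independent Gaussian unitary ensembles.

The interaction is complex and is not small in the 't Hooft limit. We remove its leading part by a change of variables. This is the method of Shcherbina and of Bekerman, Figalli and Guionnet, with a complex contour as in the work of Guionnet, Kozlowski and Little [18].

Fix $\Lambda\ge3$, large enough for the Appendix. Let $\sigma$ be the semicircle law on $[-2,2]$. For a function $\zeta$ near the identity, define

$$Q(y,y')=2\log\frac{\zeta(y)-\zeta(y')}{y-y'}+V\big(\epsilon(\zeta(y)-\zeta(y'))\big),$$

$$U(y)=\int Q(y,y')\,d\sigma(y'),\qquad W(y)=U(y)-\frac{\zeta(y)^2-y^2}2 .$$

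We seek $\zeta=y+\psi$, with $\psi$ odd and holomorphic on $|y|<3\Lambda$, for which $W$ is constant. This is the fixed point equation

$$\psi(y)=\frac{U(y)-U(0)-\psi(y)^2/2}{y}.$$

Work in the unit ball of the supremum norm. For $|y'|\le2$, the maximum principle bounds the divided difference of $\psi$ by $\frac27\|\psi\|$. So $\psi\mapsto U$ has Lipschitz constant $\frac45+O(t)$. By the maximum principle again, the right side has Lipschitz constant at most $\frac19(\frac85+1+O(t))<\frac12$. At $\psi=0$ it is $O(t)$, because $V(x)=O(x^2)$. For small $t$ there is therefore a solution with $\|\psi\|=O(t)$.

Let $\chi$ be a smooth even cutoff, equal to 1 on $[-\Lambda,\Lambda]$ and supported in $[-2\Lambda,2\Lambda]$. From now on, $\zeta=y+\chi\psi$ on the whole real line. Define $Q_{ij}$ in the same way as $Q$, with $2\delta_{ij}$ in place of 2 and $V_{ij}$ in place of $V$.

The $V_{ij}$ are holomorphic off the real rays $|x|\geq1$. Their derivatives are bounded in a strip around $e^{i\pi/4}\mathbb R$. Each derivative of $\zeta-y$ is $O(t)$. We thus have the following uniform bounds:

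* $W-W(0)$ vanishes on $[-\Lambda,\Lambda]$ and is $O(ty^2)$ elsewhere.
* $Q_{ij}(0,0)=O(t)$, and the first derivatives of $Q_{ij}$ are $O(\sqrt t)$.
* The derivatives of $Q_{ij}$ of orders two through six are $O(t)$.

Deform each contour to $\zeta(\mathbb R)$, which crosses no singularity. Let $\mu_i=\sum_a\delta_{y_{ia}}$. Then

$$|I_n|=\prod_i\mathcal G_i(n_i)\,\big|\mathbb E\,e^{\mathcal A}\big|,\qquad \mathcal A=\frac12\sum_{i,j}\iint Q_{ij}\,d\mu_i\,d\mu_j-\sum_i\bar n_i\int\frac{\zeta^2-y^2}2\,d\mu_i .$$

The diagonal terms of the double integral supply the Jacobian.

Now write $\mu_i=\bar n_i\sigma+\nu_i$, so that $\nu_i$ has mass $\beta_i$. The sum rule (4.1) says that $\sum_j\bar n_jQ_{ij}=\bar n_iQ$. With (4.3), this gives the exact identity

$$\mathcal A=\frac{k^2}dF+\sum_i\bar n_i\int\big(W-W(0)\big)\,d\mu_i+\frac12\sum_{i,j}\iint Q_{ij}\,d\nu_i\,d\nu_j ,\tag{4.4}$$

where

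$$F=\frac12\iint Q\,d\sigma\,d\sigma-\frac12\int(\zeta^2-y^2)\,d\sigma .$$

The number $F$ depends only on $t$ and $\Lambda$.

Call $g$ a *test function* if $|g(0)|\le1$ and $|g'|,|g''|,|g'''|\le1$ on $\mathbb R$. The Appendix provides random variables $\Xi_i\geq0$, with $\mathbb E\,e^{\Xi_i^2/C}\le2$, such that for all test functions

$$\bar n_i\sum_{|y_{ia}|>\Lambda}y_{ia}^2\le\Xi_i^2,\qquad\Big|\int g\,d\nu_i\Big|\le C(1+|\beta|)+\Xi_i .\tag{4.5}$$

The first bound shows that the middle term of (4.4) is $O(t\sum\Xi_i^2)$. Applying the second bound in each variable shows that the last term is $O\big(\sqrt t\,(1+|\beta|^2+\sum\Xi_i^2)\big)$.

If $\beta=0$, the $\nu_i$ annihilate constants. Only mixed derivatives of $Q_{ij}$ then enter, and $\sqrt t$ improves to $t$. Hence for small $t$,

$$\big|\mathbb E\,e^{\mathcal A-k^2F/d}\big|\le Ce^{C|\beta|^2},\qquad\text{and}\qquad\mathbb E\,e^{\mathcal A-k^2F/d}=1+O(t)\ \text{ if }\beta=0 .\tag{4.6}$$

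This argument never used that $M$ is an integer. Apply it, with the same $\Lambda$, to the trivial group. By (4.2), whenever $n/M'=t$,

$$Z_0(n,M')=\big(1+O(t)\big)\,M'^{-n^2/2}(2\pi)^{n(n-1)/2}\,G(1+n)\,\big|e^{n^2F}\big| .\tag{4.7}$$

### 4.3 The sum over flat connections

Stirling's formula for $G$ gives, for all real $n\geq0$,

$$\log\mathcal G_i(n)=\frac{n^2}2\log\frac{2\pi t\,n}{\bar n_i}-\frac34n^2-\frac1{12}\log(1+n)+O(1).\tag{4.8}$$

From $\log(1+x)\le x$ and $\beta_i\le d\bar n_i$ we get

$$n_i^2\log(n_i/\bar n_i)\le\bar n_i\beta_i+(2+d)\beta_i^2 .$$

Also $(1+\bar n_i)/(1+n_i)\le1+|\beta_i|$. The terms linear in $\beta$ cancel by (4.3), so

$$\prod_i\mathcal G_i(n_i)\le C\,(Ct)^{|\beta|^2/2}\prod_i\mathcal G_i(\bar n_i).$$

By (4.1), the remaining factor in (3.17) is $\prod h_{ij}^{n_in_j/2}=\prod h_{ij}^{\beta_i\beta_j/2}$. This is at most $e^{C|\beta|^2}$, and it equals 1 at $\beta=0$.

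Combining these estimates with (4.6), the term of (3.17) labelled by $\beta$ has modulus at most

$$C\,(Ct)^{|\beta|^2/2}\,\mathcal M,\qquad\mathcal M=\big|e^{k^2F/d}\big|\prod_i\mathcal G_i(\bar n_i).\tag{4.9}$$

Suppose that $d$ divides $k$. Then $\beta=0$ occurs in the sum, and its term has modulus $(1+O(t))\mathcal M$. Every other $\beta$ is a nonzero integer vector with $\sum d_i\beta_i=0$, so $|\beta|^2\ge2$. By (4.9) these terms add up to $O(t)\mathcal M$, whatever the phases $\omega_n$. Thus

$$|Z(Y;N,k)|=\big(1+O(t)\big)\,\mathcal M.$$

Since $\sum\bar n_i^2=k^2/d$, equation (4.7) gives $\mathcal M=(1+O(t))\prod_iZ_0(\bar n_i,M_i)$. Together with $M/N=1+O(t)$, this proves part (a).

For general $k$, summing (4.9) over a translate of $\mathbb Z^r$ gives $|Z|\le C\mathcal M$. Put $F_0=\frac12\log2\pi t-\frac34+\mathrm{Re}\,F$. Then (4.7) and (4.8) give

$$\log\mathcal M=\frac{k^2}dF_0-\frac r{12}\log k+O(1),\qquad\log Z(S^3;N,k)=k^2F_0-\frac1{12}\log k+O(1).$$

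Eliminating $F_0$ proves part (b), and completes the proof of the Theorem.

## 5. Heuristic Explanation and Discussion

The result has a simple physical reading, which was not used in the proof. For $k\ll N$ the dual $U(k)$ theory is weakly coupled. A flat connection with stabilizer $\prod U(n_i)$ should carry the weight $M^{-\sum n_i^2/2}/\prod\mathrm{Vol}\,U(n_i)$. Subject to $\sum d_in_i=k$, the exponent $\sum n_i^2$ is smallest at $n_i=d_ik/d$. These are the mass ratios of the wrapped branes. Each inverse volume then supplies a Barnes function, as it does for $S^3$ [4]. The sum rule (4.1) is a version of the planar equivalence between a gauge theory and its orbifold by the regular representation [19].

The order of the error in (2.3) cannot be improved in general. Take $Y=\mathbb{RP}^3$, with $k$ even and $N$ divisible by 4. Keeping the prefactors in the evaluation of [1], one finds that the ratio of $|Z|$ to the product in (2.3) is

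$$\sqrt{2N/M}\,\cos\frac{\pi N}{4M}=1+\Big(\frac\pi4-\frac12\Big)t+O(t^2).$$

Some condition on $k$ is also needed for a lower bound, since $Z(\mathbb{RP}^3;N,1)=0$ whenever $N\equiv2$ mod 4. When $d\nmid k$, several flat connections can lie equally close to $\bar n$, and they can interfere. This offers an explanation for the sensitivity to $k$ mod $p$ observed in the appendix of [1].

We have determined only the modulus of $Z$, which is independent of framing, and only for $t\le t_0$. The exact formula (3.17) holds for all $t$. It is natural to expect that its sum over $\beta$ becomes a theta function, like the one studied for lens spaces by Mariño, Pasquetti and Putrov [5]. Controlling it over the whole range $0<t<1$ remains open.

## Appendix

We prove (4.5) for a single species, dropping the index $i$. Let $H$ be an $n\times n$ Hermitian matrix with density proportional to $e^{-\bar n\,\mathrm{tr}H^2/2}$, where $n\le d\bar n$. Call a random variable $\Xi$ *subgaussian of scale $s$* if $\mathbb E\,e^{|\Xi|^2/s^2}\le2$. The least such $s$ is a norm.

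We use three known facts.

1. A 1-Lipschitz function of $H$, in the Hilbert–Schmidt norm, deviates from its mean or median by a subgaussian variable of scale $C\bar n^{-1/2}$ [20].
2. The operator norm satisfies $\mathbb E\|H\|\le C\sqrt{n/\bar n}$ [20].
3. The mean eigenvalue distribution function differs from the appropriately scaled semicircle law by at most $C/n$, uniformly [21].

Choose $\Lambda$ so large that $\|H\|\le\Lambda/2$ with probability at least $1/2$. Put

$$\Xi_0=\Big(\bar n\sum_a\max(|y_a|-\Lambda/2,\,0)^2\Big)^{1/2}.$$

This is $\sqrt{\bar n}$ times the distance from $H$ to the set $\{\|H\|\le\Lambda/2\}$. It has median zero, so it is subgaussian of scale $C$. Moreover,

$$\bar n\sum_{|y_a|>\Lambda}y_a^2\le4\,\Xi_0^2,\qquad\sum_{|y_a|>\Lambda}|y_a|\le2\sqrt d\;\Xi_0 .$$

Write a test function as $g=(1-\chi^2)g+\chi\cdot\chi g$. The first piece contributes at most $C\Xi_0$ to $\int g\,d\nu$.

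Expand $\chi g$ in a Fourier series on $[-2\Lambda,2\Lambda]$. The second piece becomes $\sum_m g_m\varphi_m$, where

$$\varphi_m=\chi\,e^{i\pi my/2\Lambda},\qquad |g_m|\le C(1+|m|)^{-3}.$$

The function $\mathrm{tr}\,\varphi_m(H)$ has Lipschitz constant at most $C\sqrt n\,(1+|m|)$. Its deviation $\Theta_m$ from its mean is therefore subgaussian of scale $C(1+|m|)$. By fact 3 and integration by parts,

$$\mathbb E\,\mathrm{tr}\,\varphi_m(H)=n\int\varphi_m\big(\sqrt{n/\bar n}\;y\big)\,d\sigma(y)+O(1+|m|).$$

Since $\bar n\,|\sqrt{n/\bar n}-1|\le|\beta|$, this equals $\bar n\int\varphi_m\,d\sigma+O\big((1+|m|)(1+|\beta|)\big)$.

Summing over $m$ gives (4.5), with

$$\Xi=C\Big(\Xi_0+\sum_m(1+|m|)^{-3}|\Theta_m|\Big).$$

By the triangle inequality, $\Xi$ is subgaussian of scale $C$.
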